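\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\weak}{\rightsquigarrow}
\DeclareMathOperator{\TR}{Tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Sparse random Markov generators]{A short proof of the limiting spectral law for sparse random Markov generators}
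\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be the Laplacian of an oriented graph on $n$ vertices with i.i.d.\
weights of variance $\si^2$, whose law may depend on $n$. Bordenave, Caputo and
Chafa\"{\i} proved that, for $n\si^2\gg(\log n)^6$ and under mild conditions on
the weights, the centered and rescaled eigenvalue distribution of $L$ tends to a
Gaussian deformation of the circular law. We give a short self-contained proof,
under slightly weaker assumptions. The smallest singular value is bounded
without nets and without decomposing the sphere, by conditioning on a set of
rows of maximal volume. The other small singular values are counted with a
resolvent identity. Both steps rest on one elementary small ball inequality.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $X$ be an $n\times n$ array of independent copies of a complex random
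variable $\bx$ with mean $m$ and variance $\si^2\in(0,\infty)$. If the law of
$\bx$ is fixed, the eigenvalues of $X/(\si\sqrt n)$ fill the unit disc uniformly
as $n\to\infty$. This is the circular law \cite{Girko,Bai,TV10}, surveyed in
\cite{BC}. It persists for sparse matrices, where the law of $\bx$ varies with
$n$ and $\si\to0$; see \cite{TV08,GT,BR} and, for the optimal range of sparsity,
\cite{RT,SSS}.

Our subject is the corresponding theorem of Bordenave, Caputo and Chafa\"{\i}
\cite{BCC} for the Laplacian
\[
L=X-D,\qquad D=\mathrm{diag}\Big(\sum_{j=1}^nX_{ij}\Big)_{1\le i\le n}.
\]
For nonnegative weights, $L$ generates the Markov process that jumps from $i$ to
$j$ at rate $X_{ij}$. The hard part of the theorem is the control of the small
singular values of the shifts of $L$. The matrix may be sparse, its diagonal
depends on the other entries, and it annihilates $\one=(1,\dots,1)^\top$. We
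show that a short argument handles all three features.

For an $n\times n$ matrix $A$ with eigenvalues $\la_i(A)$ and singular values
$s_1(A)\ge\dots\ge s_n(A)$, put
\[
\mu_A=\frac1n\sum_{i=1}^n\delta_{\la_i(A)},\qquad
\nu_A=\frac1n\sum_{i=1}^n\delta_{s_i(A)}.
\]
Weak convergence is written $\weak$. If $\nu$ is a probability measure on
$[0,\infty)$ and $\Im\eta>0$, we set
\[
S_\nu(\eta)=\int\frac{\eta}{s^2-\eta^2}\,d\nu(s).
\]
This is the Cauchy--Stieltjes transform of the symmetrization of $\nu$.

The law of $\bx$ may depend on $n$, and all the matrices are defined on one
probability space. We write
\[
d=n\si^2,\qquad M=\frac{L+nmI}{\sqrt d}.
\]
Our standing assumption is that, for every $\veps>0$ and some $2\times2$ matrix
$K$,
\begin{equation}\label{eq:H1}
\si^{-2}\,\dE\big[|\bx-m|^2;\ |\bx-m|^2\ge\veps d\big]\to0,
\qquad
\si^{-2}\,\mathrm{Cov}(\Re\bx,\Im\bx)\to K.
\end{equation}
Let $G$ be a centered Gaussian variable in $\dC\cong\dR^2$ with covariance $K$.

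\subsection{Convergence results}

The first statement is \cite[theorem 1.1]{BCC}. It defines the measures from
which the limiting eigenvalue distribution is built.

\begin{theorem}[Singular values]\label{th:sing}
Assume \eqref{eq:H1} and fix $z\in\dC$. Exactly one probability measure $\nu_z$
on $[0,\infty)$ has a transform $S=S_{\nu_z}$ satisfying
\begin{equation}\label{eq:FP}
S(\eta)=\dE\,\frac{\eta+S(\eta)}{|G-z|^2-(\eta+S(\eta))^2},\qquad\Im\eta>0,
\end{equation}
and $\nu_{M-z}\weak\nu_z$ almost surely.
\end{theorem}

For the eigenvalues, we measure the randomness of an entry by
\[
p=\dE\big[1\wedge|\bx-\bx'|^2\big],
\]
where $\bx'$ is an independent copy of $\bx$. For the oriented
Erd\H{o}s--R\'enyi graph, $p=2\si^2$.

\begin{theorem}[Eigenvalues]\label{th:eig}
Assume \eqref{eq:H1} and
\begin{equation}\label{eq:H2}
\frac{n\si^2}{(\log n)^6}\to\infty,\qquad |m|=\cO(\si),\qquad \si^2=\cO(p).
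\end{equation}
Then $U(z)=-\int\log s\,d\nu_z(s)$ is locally integrable on $\dC$, the
distribution $\mu=-\frac1{2\pi}\Delta U$ is a probability measure, and
$\mu_M\weak\mu$ in probability.
\end{theorem}

The measure $\mu$ depends only on $K$. It is identified in \cite{BCC} as the
Brown measure of the free sum of a circular element and a normal element
distributed as $G$. We neither use nor reprove that description.

\subsection{Comments and remarks}

\subsubsection{Assumptions}
Theorem \ref{th:eig} contains \cite[theorem 1.2]{BCC}. The hypotheses of that
theorem include \eqref{eq:H1}, the first condition in \eqref{eq:H2}, and
\[
\dE|\bx|^2=\cO(\si^2),\qquad
\lim_{a\to\infty}\ \inf_n\frac{\dE[|\bx|^2;\ 1/a<|\bx|<a]}{\dE|\bx|^2}=1.
\]
These give $|m|=\cO(\si)$, and a constant $a\ge1$ such that
$\dE[|\bx|^2;|\bx|>a]\le\si^2/8$ for all $n$. Distinguishing whether or not
$|\bx|\vee|\bx'|\le a$, we get
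\[
2\si^2=\dE|\bx-\bx'|^2\le4a^2p+8\,\dE\big[|\bx|^2;|\bx|>a\big]\le4a^2p+\si^2,
\]
so that $\si^2=\cO(p)$. The further assumption of \cite{BCC} on the accumulation
points of $m\sqrt n/\si$ is not needed. In particular, both examples of
\cite{BCC} are covered: a fixed law of finite positive variance, and a fixed
bounded weight retained with a vanishing probability $\gg(\log n)^6/n$.

\subsubsection{What is simplified}
In \cite{BCC}, the bound on $s_n(M-z)$ takes nine lemmas and an appendix. It
uses Talagrand's inequality, a partition of the sphere into a growing number of
compressibility classes, and two families of nets. Here it follows from two
short lemmas, based on the following observation. Among finitely many linear
forms on an $r$-dimensional space, one can select at most $r$ such that every
other form is a combination of them with coefficients of modulus at most $1$. A
vector on which the selected forms are small therefore makes all the forms
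small, and it can be chosen by looking at the selected forms alone. The union
bound then runs over sets of indices, and no vector has to be approximated.

The moderately small singular values are treated in \cite{BCC} through the
concentration of distances to subspaces. We use instead the small ball
inequality that already serves for $s_n$.

\subsubsection{Origin of the ideas}
The selection argument is a quantitative form of Koml\'os' treatment of exact
null vectors, which conditions on a spanning set of rows; see
\cite[chapter 14]{Bol} and \cite{KKS}. Bases of maximal volume go back to
Auerbach and are called barycentric spanners in \cite{AK}. Tao and Vu
\cite{TV08} replace an almost null vector by one that is independent of a single
row. Working through successive scales of sparsity is standard \cite{GT,BR,SSS}.
The averaging over rows in proposition \ref{pr:least} is due to Rudelson and
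Vershynin \cite{RV}; see \cite{FKS} for a simple version concerning exact
singularity. The small ball inequality is of Kolmogorov--Rogozin type, and we
prove it by Esseen's method \cite{Ess}.

From \cite{BCC} we keep the general plan and two devices: discarding the rows
indexed by the support of a sparse vector, and subtracting a multiple of $\one$
from a normal vector. Section \ref{se:sing} is their resolvent argument with the
preliminary truncations removed. No result of \cite{BCC} is assumed, and we use
only textbook facts.

\subsubsection{Other approaches}
O'Rourke, Yin and Zhong \cite{OYZ} adapt the proof of \cite{BCC} to dense
elliptic matrices. Sah, Sahasrabudhe and Sawhney \cite{SSS} prove the sparse
circular law without nets. They follow the singular values as independent rows
and columns are added, using expansion properties of the graph of nonzero
entries. Han and Song \cite{HS} bypass the small singular values by a moment
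method for the determinant, for entry laws that in particular have no atoms.
None of these results contains theorem \ref{th:eig}.

\subsubsection{Sparsity}
The exponent $6$ is used only in \eqref{eq:six}. The estimates leading to it
hold as soon as $np\ge1000\log n$. We do not settle the conjecture of \cite{BCC}
that $n\si^2\to\infty$ suffices.

\medskip

Theorem \ref{th:sing} is proved in section \ref{se:sing} and theorem
\ref{th:eig} in section \ref{se:eig}. The appendix proves the small ball
inequality.

\section{Singular values: Proof of theorem \ref{th:sing}}\label{se:sing}

\subsection{Centering and concentration}

Fix $\eta$ with $\Im\eta>0$ and write $S_A=S_{\nu_A}(\eta)$. By interlacing, the
distribution functions of $\nu_A$ and $\nu_B$ differ by at most
$\mathrm{rank}(A-B)/n$. An integration by parts gives
\begin{equation}\label{eq:rank}
|S_A-S_B|\le\frac{\pi\,\mathrm{rank}(A-B)}{n\Im\eta}.
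\end{equation}
As $\dE M=m\one\one^\top/\sqrt d$ has rank at most one, we may replace $M-z$ by
$A=M-\dE M-z$. Its entries are
\[
A_{ij}=x_{ij}:=\frac{X_{ij}-m}{\sqrt d}\quad(i\ne j),\qquad
A_{ii}=g_i-z,\qquad g_i:=-\sum_{j\ne i}x_{ij}.
\]
The $x_{ij}$ are centered with variance $1/n$, and \eqref{eq:H1} says that
$\omega_n(\veps):=n\,\dE[|x_{12}|^2;|x_{12}|^2\ge\veps]\to0$. By Lindeberg's
central limit theorem, $g_1$ tends to $G$ in law.

The rows of $A$ are independent, and changing one of them moves $S_A$ by
$\cO(1/n)$. The bounded differences inequality then gives
$\dP(|S_A-\dE S_A|\ge\veps)\le4e^{-c_\eta n\veps^2}$ with $c_\eta>0$. Hence
\begin{equation}\label{eq:conc}
S_A-\dE S_A\to0\quad\text{almost surely.}
\end{equation}

\subsection{The approximate equation}

For a square matrix $B$, let
\[
R_B=\begin{pmatrix}-\eta&B\\B^*&-\eta\end{pmatrix}^{-1}.
\]
This is the resolvent of a Hermitian matrix, so $\|R_B\|\le1/\Im\eta$. Its
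diagonal blocks $\eta(BB^*-\eta^2)^{-1}$ and $\eta(B^*B-\eta^2)^{-1}$ both have
normalized trace $S_B$. Write
\[
A=\begin{pmatrix}g_1-z&r\\c&A'\end{pmatrix},\qquad
Q=\begin{pmatrix}0&r\\c^*&0\end{pmatrix},\qquad
H=\begin{pmatrix}0&g_1-z\\\overline{g_1-z}&0\end{pmatrix}.
\]
By the Schur complement formula, the $2\times2$ submatrix of $R_A$ with indices
$1$ and $n+1$ is
\begin{equation}\label{eq:schur}
\big(H-\eta-QR_{A'}Q^*\big)^{-1}.
\end{equation}
We claim that
\begin{equation}\label{eq:quad}
QR_{A'}Q^*-(\dE S_A)I_2\to0\quad\text{in probability.}
\end{equation}

Put $A''=A'+\mathrm{diag}(c)$, so that $r$, $c$ and $A''$ are independent. Since
$\dP(\|c\|_\infty^2\ge\veps)\le\omega_n(\veps)/\veps$, we have
$\|R_{A'}-R_{A''}\|\le\|c\|_\infty/(\Im\eta)^2\to0$ in probability. As
$\dE\|Q\|^2\le2$, we may replace $A'$ by $A''$ in \eqref{eq:quad}. Moreover
$S_{A'}-S_A=\cO(1/n)$, by \eqref{eq:rank} applied to $A$ and $0\oplus A'$. With
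\eqref{eq:conc}, this shows that $S_{A''}-\dE S_A\to0$ in probability.

Conditioning on $A''$, it remains to check that
\[
rBc,\qquad rBr^*-\tfrac1n\TR B,\qquad c^*Bc-\tfrac1n\TR B
\]
tend to $0$ in $L^1$, uniformly over deterministic $B$ with $\|B\|\le1$. The
first quantity, and the off-diagonal parts of the other two, have second moment
at most $2\TR(B^*B)/n^2\le2/n$. The diagonal parts have the form
$\sum_jB_{jj}(|r_j|^2-1/n)$. Splitting $|r_j|^2$ at the level $\veps$ bounds
their $L^1$ norm by $\sqrt\veps+2\omega_n(\veps)$, for any $\veps>0$. This
proves \eqref{eq:quad}.

Let $w=\eta+\dE S_A$, so that $\Im w\ge\Im\eta$. Both \eqref{eq:schur} and
$(H-w)^{-1}$ have norm at most $1/\Im\eta$. By \eqref{eq:quad} and the resolvent
identity their difference tends to $0$ in probability, hence in $L^1$. By
exchangeability of the indices,
\begin{equation}\label{eq:approx}
\dE S_A=\dE(R_A)_{11}=\dE\,\frac{w}{|g_1-z|^2-w^2}+o(1).
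\end{equation}

\subsection{Identification of the limit}

The measures $\dE\nu_A$ have second moment at most $2+|z|^2$, so they are tight.
The fraction in \eqref{eq:approx} is a bounded continuous function of $(g_1,w)$
on $\{\Im w\ge\Im\eta\}$. Thus every limit point of $\dE\nu_A$ solves
\eqref{eq:FP}.

If $\nu$ is any solution and $t>0$, then $S_\nu(it)=ih$ with $h>0$, and
\eqref{eq:FP} reads
\[
1=\dE\,\frac{1+t/h}{|G-z|^2+(t+h)^2}.
\]
The right side is strictly decreasing in $h$. This determines $S_\nu$ on the
imaginary axis, hence everywhere by analyticity, and so determines $\nu$.
Therefore $\nu_z$ exists, is unique, and $\dE\nu_A\weak\nu_z$. By
\eqref{eq:conc}, almost surely $S_{\nu_A}\to S_{\nu_z}$ on a countable dense set
of $\eta$, which implies $\nu_A\weak\nu_z$. \qed

\section{Eigenvalues: Proof of theorem \ref{th:eig}}\label{se:eig}

We now assume \eqref{eq:H1} and \eqref{eq:H2}, and take $n$ large. Constants $C$
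do not depend on $n$. Since $p\le1\wedge2\si^2$, the numbers $np$ and $d$ are
comparable, $d=\cO(n)$, and $\dE|\bx|=\cO(1)$.

\subsection{Reduction to logarithmic potentials}

Following Girko \cite{Girko}, consider
\[
U_n(z)=-\frac1n\log|\det(M-z)|=-\int\log|\la-z|\,d\mu_M(\la)
=-\int\log s\,d\nu_{M-z}(s).
\]

\begin{proposition}[Potentials]\label{pr:pot}
For almost every $z\in\dC$, $U(z)$ is finite and $U_n(z)\to U(z)$ in
probability.
\end{proposition}

Theorem \ref{th:eig} follows by a standard argument \cite{TV10,BC}, which we
recall. By Schur's inequality,
\begin{equation}\label{eq:second}
\dE\int|\la|^2\,d\mu_M(\la)\le\frac1n\,\dE\TR M^*M\le2+\frac{|m|^2}{\si^2}\le C.
\end{equation}
For a disc $B$ we have $\int_B\log^2|\la-z|\,dz\le C_B(1+|\la|^2)$. Hence $U_n$
is bounded in $L^2(\dP\otimes dz|_B)$, and by proposition \ref{pr:pot} it
converges to $U$ in $L^1(\dP\otimes dz|_B)$. For smooth compactly supported $f$,
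it follows that
\[
\int f\,d\mu_M=-\frac1{2\pi}\int U_n\,\Delta f\,dz\ \longrightarrow\
-\frac1{2\pi}\int U\,\Delta f\,dz\qquad\text{in }L^1(\dP).
\]
The measures $\dE\mu_M$ are tight by \eqref{eq:second}. So $\mu$ is a
probability measure, and $\int f\,d\mu_M\to\int f\,d\mu$ in $L^1(\dP)$ for every
bounded continuous $f$.

To prove proposition \ref{pr:pot}, we bound $s_n(M-z)$ from below and then count
the small singular values. Set
\[
Y=\sqrt d\,(M-z)=L+\kappa I,\qquad\kappa=nm-z\sqrt d.
\]
Row $i$ of $Y$ depends only on row $i$ of $X$, and
\begin{equation}\label{eq:row}
(Yv)_i=\kappa v_i+\sum_jX_{ij}(v_j-v_i),\qquad v\in\dC^n.
\end{equation}
Both steps use the following inequality, proved in the appendix.

\begin{lemma}[Small ball inequality]\label{le:ball}
Let $\bx_j$ be independent copies of $\bx$, and let $w$ and finitely many $b_j$
be deterministic vectors of $\dC^N$. Then
\[
\dE\exp\Big(-\frac12\Big\|w+\sum_j\bx_jb_j\Big\|_2^2\Big)
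\le\Big(1+\frac p{24}\sum_j1\wedge\|b_j\|_2^2\Big)^{-1/2}.
\]
\end{lemma}

In particular, let $\xi_1,\dots,\xi_r$ be independent copies of
$\beta+\sum_j\bx_jy_j$, where $\beta,y_j\in\dC$ and at least $s$ of the $y_j$
have modulus at least $1$. Markov's inequality and the case $N=1$ give
\begin{equation}\label{eq:ball}
\dP\Big(\sum_{i=1}^r|\xi_i|^2\le1\Big)\le2\,(1+ps/24)^{-r/2}.
\end{equation}

\subsection{The smallest singular value}

\begin{proposition}[Smallest singular value]\label{pr:least}
For almost every $z\in\dC$,
\[
\dP\big(s_n(M-z)\le e^{-30(\log n)^2}\big)=\cO(d^{-1/2}).
\]
\end{proposition}

Write $v_{(s)}$ for the $s$-th largest modulus among the coordinates of a vector
$v$, and put
\[
\delta=10^{-4},\qquad k=\lceil\delta n\rceil,\qquad\Gamma=n^{5\log_2n}.
\]

\subsubsection{Sparse vectors}
Call an $n\times n$ matrix $Z$ \emph{spreading} if
\begin{equation}\label{eq:spreading}
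\max_{i\notin J}\Big|\beta+\sum_{j\in J}Z_{ij}y_j\Big|>n^{-2}
\end{equation}
for every integer $1\le s\le\delta n$, every set $J$ of $2s$ indices, every
$y\in\dC^J$ with $y_{(s)}\ge1$, and every $\beta\in\dC$. This property does not
involve the diagonal of $Z$.

\begin{lemma}\label{le:sparse}
With probability $1-\cO(1/n)$, both $Y$ and $Y^\top$ are spreading.
\end{lemma}

\begin{proof}
Off the diagonal, $Y$ and $Y^\top$ agree with $X$ and $X^\top$, which have the
same law. So it is enough to treat $X$. Fix $s$ and $J$, and consider the
independent random linear forms
\[
\ell_i(y,\beta)=\beta+\sum_{j\in J}X_{ij}y_j,\qquad i\notin J,
\]
on the space $\dC^J\times\dC$ of dimension $2s+1$. Extract from them a basis of
their span whose determinant, in some fixed basis of that span, has maximal
modulus. By Cramer's rule, every $\ell_i$ has coordinates of modulus at most $1$
in the extracted basis. Thus, if \eqref{eq:spreading} fails for this $J$, there
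is a set $T\subset J^c$, which we may enlarge to have size $2s+1$, such that
\begin{enumerate}
\item[(a)] each $\ell_i$ is a combination of the forms indexed by $T$, with
coefficients of modulus at most $1$;
\item[(b)] some $(y,\beta)$ with $y_{(s)}\ge1$ satisfies
$|\ell_i(y,\beta)|\le n^{-2}$ for all $i\in T$.
\end{enumerate}

Now fix a deterministic $T$ and condition on $(\ell_i)_{i\in T}$. This decides
whether (b) holds. If it does, fix one pair $(y,\beta)$ as in (b). For this
pair, (a) forces $|\ell_i(y,\beta)|\le(2s+1)n^{-2}\le1/n$ for all
$i\notin J\cup T$. There are at least $n/2$ such indices, and their forms are
independent of the conditioning. By \eqref{eq:ball}, the probability that (a)
and (b) both hold is at most
\[
2\,(1+ps/24)^{-n/4}\le2e^{-n(1\wedge ps)/100}.
\]

There are at most $\binom n{2s}\binom n{2s+1}\le(en/s)^{5s}$ pairs $(J,T)$. So
$X$ fails to be spreading with probability at most
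\[
2\sum_{1\le s\le\delta n}(en/s)^{5s}\,e^{-n(1\wedge ps)/100}.
\]
Since $np\ge1000\log n$, a term with $ps\le1$ is at most $(e/n)^{5s}$. A term
with $ps>1$ is at most $(e/\delta)^{5\delta n}e^{-n/100}\le e^{-n/300}$. The sum
is therefore $\cO(1/n)$.
\end{proof}

\subsubsection{Almost null vectors}
The next lemma is deterministic. It says that a vector which a spreading matrix
sends close to a multiple of $\one$ has $k$ coordinates that are not too small.

\begin{lemma}\label{le:null}
If $Z$ is spreading and $\sum_{i,j}|Z_{ij}|\le n^3$, then for all $v\in\dC^n$
and $\beta\in\dC$,
\[
\|v\|_\infty\le\Gamma\,\big(v_{(k)}+\|Zv+\beta\one\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Put $\veps=\|Zv+\beta\one\|_\infty$. Let $s\le\delta n$, and let $J$ index $2s$
coordinates of $v$ of largest modulus. If $v_{(s)}>0$, apply
\eqref{eq:spreading} to $(v|_J,\beta)/v_{(s)}$. For some $i$ we get
\[
n^{-2}v_{(s)}\le\Big|\beta+\sum_{j\in J}Z_{ij}v_j\Big|\le\veps+n^3v_{(2s)}.
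\]
Hence $v_{(s)}+\veps\le n^5(v_{(2s)}+\veps)$, which also holds if $v_{(s)}=0$.
Apply this for $s=1,2,4,\dots$ until $2s>\delta n$. This takes at most
$\log_2n$ steps.
\end{proof}

\subsubsection{Proof of proposition \ref{pr:least}}
The discs $\{z:|\kappa|<1/n\}$ have summable areas $\pi/(n^2d)$. So for almost
every $z$ we have $|\kappa|\ge1/n$ for all large $n$. Fix such a $z$. Let $\cE$
be the event that $Y$ and $Y^\top$ are spreading and that
\[
n|\kappa|+\sum_{i,j}|L_{ij}|\le n^3.
\]
The left side has mean $\cO(n^2)$, so $\dP(\cE^c)=\cO(1/n)$ by lemma
\ref{le:sparse}. On $\cE$, lemma \ref{le:null} applies to $Y$ and to $Y^\top$.

For each $i$, choose $v^i\in\dC^n$ with $\|v^i\|_\infty=1$ and $(Yv^i)_j=0$ for
all $j\ne i$, as a measurable function of the rows of $X$ other than row $i$.
Let
\[
\cB_i=\big\{|(Yv^i)_i|\le\Gamma^{-2}\big\}.
\]

\emph{Each $\cB_i$ is unlikely.} Write $v=v^i$ and $y=v-v_i\one$. Since
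$L\one=0$,
\[
\kappa v=Yv-Ly,\qquad Yy+\kappa v_i\one=Yv.
\]
On $\cE\cap\cB_i$ we have $\|Yv\|_\infty\le\Gamma^{-2}$. The first identity
gives $1/n\le\Gamma^{-2}+n^3\|y\|_\infty$, so $\|y\|_\infty\ge2/\Gamma$. The
second identity and lemma \ref{le:null} then give
\[
y_{(k)}\ge\Gamma^{-2}.
\]
This last condition does not involve row $i$. By \eqref{eq:row},
$(Yv)_i=\kappa v_i+\sum_jX_{ij}y_j$. Conditioning on the other rows and applying
\eqref{eq:ball} to $\Gamma^2(Yv)_i$, with $r=1$ and $s=k$, we obtain
\[
\dP(\cE\cap\cB_i)\le\dP\big(\{y_{(k)}\ge\Gamma^{-2}\}\cap\cB_i\big)
\le2\,(1+pk/24)^{-1/2}=\cO(d^{-1/2}).
\]

\emph{A small singular value forces many $\cB_i$.} Suppose that $\cE$ holds and
$s_n(Y)\le\Gamma^{-4}$. Then there is $u\in\dC^n$ with $\|u\|_\infty=1$ and
$\|Y^\top u\|_1\le n\Gamma^{-4}$. Lemma \ref{le:null} for $Y^\top$, with
$\beta=0$, shows that $|u_i|\ge1/(2\Gamma)$ for at least $k$ indices $i$. For
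each of them $\cB_i$ occurs, because
\[
|(Yv^i)_i|=\frac{|u^\top Yv^i|}{|u_i|}\le2\Gamma\,\|Y^\top u\|_1
\le2n\Gamma^{-3}\le\Gamma^{-2}.
\]

By Markov's inequality,
\[
\dP\big(s_n(Y)\le\Gamma^{-4}\big)\le\dP(\cE^c)+\frac1k\sum_{i=1}^n\dP(\cE\cap\cB_i)
=\cO(d^{-1/2}).
\]
Finally $\Gamma^4\sqrt d\le e^{30(\log n)^2}$ for large $n$, since
$20/\log2<30$. \qed

\subsection{Counting small singular values}

\begin{lemma}[Small singular values]\label{le:count}
There is a constant $C$ such that, for all $z\in\dC$ and $t>0$,
\[
\dE\,\nu_{M-z}([0,t])\le C\,\big(t^{2/3}+d^{-1/3}\big).
\]
\end{lemma}

\begin{proof}
By monotonicity we may assume $t^2\ge2/d$. Let $a_1,\dots,a_n$ be the rows of
$M-z$, and put
\[
W=\Big(t^2+\sum_ja_j^*a_j\Big)^{-1},\qquad
W_i=\Big(t^2+\sum_{j\ne i}a_j^*a_j\Big)^{-1},\qquad
F=\frac{t^2}n\TR W.
\]
Then $W\le W_i\le t^{-2}I$ and $\nu_{M-z}([0,t])\le2F$. By the Sherman--Morrison
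formula,
\begin{equation}\label{eq:F}
F=\frac1n\sum_i(1-a_iWa_i^*)=\frac1n\sum_iq_i,\qquad
q_i=\frac1{1+a_iW_ia_i^*}.
\end{equation}

Fix $i$, and let $(e_j)$ be the canonical basis. By \eqref{eq:row},
\[
a_iW_i^{1/2}=w+\sum_jX_{ij}b_j,\qquad b_j=d^{-1/2}(e_j-e_i)^\top W_i^{1/2},
\]
where $w$ and the $b_j$ do not depend on row $i$, and
$\|b_j\|_2^2\le2/(dt^2)\le1$. Set $\Lambda_i=1+p\sum_j\|b_j\|_2^2$, and let
$\dE_i$ denote expectation over row $i$. Lemma \ref{le:ball}, applied to
$\sqrt{2u}\,w$ and the $\sqrt{2u}\,b_j$, gives
\begin{equation}\label{eq:q}
\dE_iq_i=\int_0^\infty e^{-u}\,\dE_ie^{-u\,a_iW_ia_i^*}\,du
\le\int_0^\infty e^{-u}\Big(\frac{(1\wedge u)\Lambda_i}{24}\Big)^{-1/2}du
=C\Lambda_i^{-1/2}.
\end{equation}

The sum $\sum_j|v_j-\zeta|^2$ is smallest when $\zeta$ is the mean of the $v_j$.
Hence $\sum_j(e_j-e_i)(e_j-e_i)^\top\ge I-\one\one^\top/n$, and
\[
\sum_j\|b_j\|_2^2\ge\frac{\TR W_i-t^{-2}}d\ge\frac{nF-1}{dt^2}
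\ge\frac F{\si^2t^2}-1.
\]
As $p\le1$ and $\si^2=\cO(p)$, this yields $F\le Ct^2\Lambda_i$. Multiply
\eqref{eq:F} by $F^{1/2}$ and use \eqref{eq:q}:
\[
\dE F^{3/2}\le\frac{Ct}n\sum_i\dE\big[\Lambda_i^{1/2}\,\dE_iq_i\big]\le Ct.
\]
By Jensen's inequality, $\dE F\le Ct^{2/3}$.
\end{proof}

\subsection{Proof of proposition \ref{pr:pot}}

Fix $z$ as in proposition \ref{pr:least} and $\veps\in(0,1)$. By
\eqref{eq:second}, the second moment of $\nu_{M-z}$ is bounded in expectation.
Theorem \ref{th:sing} therefore gives
\[
\int\log(s\vee\veps)\,d\nu_{M-z}(s)\to\int\log(s\vee\veps)\,d\nu_z(s)<\infty
\qquad\text{in probability.}
\]
For a probability measure $\nu$ on $[0,\infty)$, the error made by cutting off
the logarithm is
\[
\rho_\veps(\nu)=\int\big(\log(s\vee\veps)-\log s\big)\,d\nu(s)
=\int_0^\veps\nu([0,t))\,\frac{dt}t.
\]
Letting $n\to\infty$ in lemma \ref{le:count} gives $\nu_z([0,t))\le Ct^{2/3}$.
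So $\rho_\veps(\nu_z)\le C\veps^{2/3}$, and $U(z)$ is finite. With
$\tau=e^{-30(\log n)^2}$, the same lemma gives
\begin{equation}\label{eq:six}
\dE\big[\rho_\veps(\nu_{M-z});\ s_n(M-z)>\tau\big]
\le C\int_\tau^\veps\big(t^{2/3}+d^{-1/3}\big)\frac{dt}t
\le C\veps^{2/3}+C\Big(\frac{(\log n)^6}d\Big)^{1/3}.
\end{equation}
The last term tends to $0$ by \eqref{eq:H2}, and $\dP(s_n(M-z)>\tau)\to1$ by
proposition \ref{pr:least}. Letting $n\to\infty$ and then $\veps\to0$ proves
proposition \ref{pr:pot}, and with it theorem \ref{th:eig}. \qed

\appendix

\section{Small ball inequality: Proof of lemma \ref{le:ball}}

Identify $\dC^N$ with $\dR^{2N}$, with its real scalar product and its standard
Gaussian measure $\gamma$. Let $y_j=(\bx-\bx')b_j$ and
\[
\la=\sum_j\dE\big[1\wedge\|y_j\|_2^2\big]\ \ge\ p\sum_j1\wedge\|b_j\|_2^2.
\]
It suffices to prove the bound $(1+\la/24)^{-1/2}$, and we may assume $\la>0$.
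The characteristic function $\varphi_j$ of $\bx_jb_j$ satisfies
$|\varphi_j(\theta)|^2=1-2\,\dE\sin^2(\langle\theta,y_j\rangle/2)$. Therefore
\[
\prod_j|\varphi_j(\theta)|\le\exp\Big(-\la\int V_y(\theta)^2\,d\Pi(y)\Big),
\qquad
V_y(\theta)=\frac{|\sin(\langle\theta,y\rangle/2)|}{1\wedge\|y\|_2},
\]
where $d\Pi(y)=\la^{-1}(1\wedge\|y\|_2^2)\sum_j\dP(y_j\in dy)$ is a probability
measure on $\dR^{2N}\setminus\{0\}$. Since
$e^{-\|v\|_2^2/2}=\int e^{i\langle\theta,v\rangle}d\gamma(\theta)$, Jensen's
inequality for $\Pi$ gives
\[
\dE\exp\Big(-\frac12\Big\|w+\sum_j\bx_jb_j\Big\|_2^2\Big)
\le\int\prod_j|\varphi_j|\,d\gamma
\le\sup_{y\ne0}\int e^{-\la V_y^2}\,d\gamma.
\]

Fix $y\ne0$ and put $r=\|y\|_2$. If $V_y(\theta)\le u$, then the standard normal
variable $\langle\theta,y\rangle/r$ lies within $\pi u(1\wedge r)/r$ of the
lattice $(2\pi/r)\dZ$. The normal density is unimodal, so its sum over any
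translate of this lattice is at most $1/\sqrt{2\pi}+r/(2\pi)$. Hence
\[
\gamma(V_y\le u)\le\frac{2\pi u(1\wedge r)}r
\Big(\frac1{\sqrt{2\pi}}+\frac r{2\pi}\Big)\le4u.
\]
Thus $V_y$ stochastically dominates the uniform law on $[0,1/4]$, and
\[
\int e^{-\la V_y^2}\,d\gamma\le\int_0^1e^{-\la u^2/16}\,du
\le\int_0^1\Big(1+\frac{\la u^2}{24}\Big)^{-3/2}du
=\Big(1+\frac\la{24}\Big)^{-1/2}.
\]
This proves the lemma. \qed

\end{document}
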